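\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{ithm}{Theorem}
\newtheorem{iprop}{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bo}{{\mathcal O}}
\newcommand{\bp}{{\mathcal P}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\EE}{{\mathcal E}^{Q}_{P,n}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Exact and optimal over-convergence of formal group exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pickett and Thomas attached an analogue of Dwork's power series to every pair of Lubin-Tate polynomials over a $p$-adic field, and gave a sufficient condition for it to be over-convergent. We compute the radius of convergence of these series exactly, for every base field, every level and every pair of Lubin-Tate series.

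We then find the best radius that a series of this kind can have. Over the $n$th division field we determine the optimum in the minimal degree, and reach it with a new series. Over $\C_p$ we dispense with Lubin-Tate theory: we construct Dwork series for all non-zero torsion points of every one-dimensional formal group of finite height, and prove that their radius is the largest possible in every degree.
\end{abstract}

\section*{Introduction}

Let $\gamma^{p-1}=-p$. Dwork's series $\exp(\gamma(X-X^p))$ has radius of convergence $p^{(p-1)/p^2}>1$, and its value at $1$ is a primitive $p$th root of unity (\cite{Dwork}; \cite{Robert}, Chap.~7). Building on work of Robba~\cite{Robba}, Matsuda~\cite{Matsuda95} and Pulita~\cite{Pulita} found similar series for roots of unity of order $p^n$. Pickett and Thomas~\cite{PT} extended the construction to the division points of any Lubin-Tate group, with a view to Galois module structure.

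For the exponential of a given polynomial, the radius of convergence can be computed by an algorithm of Christol~\cite{Christol}, which Richard~\cite{Richard} simplified by means of Witt vectors. The closest work to ours is that of Matsuda~\cite{Matsuda19}. He extended Pulita's theory and the $p$-typical part of Richard's theorem to twisted ramified Witt vectors, determined the radii of certain formal group exponentials, and proved over-convergence for related series. To our knowledge, these works leave three questions open. What is the radius of the series of Pulita and of Pickett and Thomas, as a function of the level and of the Lubin-Tate series? Can another series do better? Is the Lubin-Tate hypothesis needed at all? These questions are the subject of this paper.

\bigskip\noindent
{\bf Notation.} We fix a finite extension $K$ of $\Q_p$ inside $\C_p$. Its valuation ring is $\bo_K$, its maximal ideal is $\bp_K=\pi\bo_K$, and its residue field $k$ has $q$ elements. The valuation $v$ of $\C_p$ is normalised by $v(\pi)=1$. We write $\bo$ for the valuation ring of $\C_p$ and $\m$ for its maximal ideal. For $\theta=\sum c_iX^i\in\C_p[[X]]$ we put
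$$\rho(\theta)=\liminf_{i\to\infty}\frac{v(c_i)}{i}\enspace.$$
Thus $\theta$ has radius of convergence $|\pi|_p^{-\rho(\theta)}$, and it is \emph{over-convergent} if $\rho(\theta)>0$. Finally,
$$t_m=\frac1{q^{m-1}(q-1)}\quad(m\ge1),\qquad\text{so that}\qquad t_m-t_{m+1}=(q-1)t_{m+1}=q^{-m}\enspace.$$

\bigskip\noindent
{\bf Presentation of the paper.} Let $P$ and $Q$ be Lubin-Tate series over $\bo_K$ for uniformising parameters $\pi$ and $\pi'$. Let $\omega_0=0\ne\omega_1,\omega_2,\ldots$ be elements of $\m$ with $Q(\omega_{i+1})=\omega_i$. With $F_P$ the formal group of $P$, the series of Pickett and Thomas is
$$\EE(X)=\exp_{F_P}\left(\sum_{i=0}^{n-1}\frac{\omega_{n-i}(X^{q^i}-X^{q^{i+1}})}{\pi^i}\right)\qquad(n\ge1)\enspace.$$
Their main theorem \cite[Theorem~1]{PT} states that it has coefficients in $\bo_K[\omega_n]$, that it is over-convergent if $\pi\equiv\pi'\bmod\bp_K^{n+1}$, and that it is congruent to $\omega_nX$ modulo $\omega_n^2$. Our first result is the exact form of this theorem.

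\begin{ithm}\label{T1}
Write $Q(T)/T-\pi=\sum_{s\ge0}g_sT^s$. Call $\kappa=(\kappa_0,\ldots,\kappa_n)\in\Z_{\ge0}^{n+1}$ \emph{admissible} if $s=\kappa_0+\cdots+\kappa_n$ is at most $q-1$ and
$$v\left(g_s\,\frac{s!}{\kappa_0!\cdots\kappa_n!}\right)+\sum_{j=0}^nj\kappa_j\le n\enspace.$$
\begin{enumerate}
\item For all $K$, $P$, $Q$ and $n$, the series $\EE$ converges precisely on the open disc $v(x)>-\rho(\EE)$, and
$$\rho(\EE)=\frac1{q^n(q-1)}\ \min_{\kappa\ \mathrm{admissible}}\ \sum_{j=0}^n\frac{\kappa_j}{q^j}\enspace.$$
\item The congruence $\EE(X)\equiv\omega_nX\bmod\omega_n^2X\bo_K[\omega_n][[X]]$ holds if and only if $\pi\equiv\pi'\bmod\bp_K^2$.
\end{enumerate}
\end{ithm}

Since $g_0=\pi'-\pi$, the zero tuple is admissible exactly when $v(\pi'-\pi)\le n$. So the condition $\pi\equiv\pi'\bmod\bp_K^{n+1}$ is also necessary for over-convergence. Criteria of this type go back to \cite{Pulita}; what is new in Part~1 is the value of the radius. Part~2 shows that the congruence in \cite{PT} does require a hypothesis. The proof given there uses $\pi\equiv\pi'\bmod\bp_K^{n+1}$.

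The radius depends on the higher coefficients of $Q$, and its extreme values are as follows.

\begin{iprop}\label{P1}
Assume $\pi\equiv\pi'\bmod\bp_K^{n+1}$, and write $n=a(q-1)+b$ with $0\le b<q-1$. If $q=2$, then $\rho(\EE)=4^{-n}$. If $q\ge3$, then
$$\frac1{q^{2n-1}(q-1)}\ \le\ \rho(\EE)\ \le\ \frac{q-b}{q^{\,n+a+1}}\enspace.$$
The upper bound is reached for $Q=\pi'X+X^q$. The lower bound is reached if and only if the coefficient of $X^2$ in $Q$ has valuation $1$.
\end{iprop}

For $K=\Q_p$ and $n=1$ the upper bound is Dwork's exponent $(p-1)/p^2$. The cyclotomic choice $Q=(1+X)^p-1$ of \cite{Matsuda95}, with $p$ odd, gives the lower bound.

We next allow all series of the same nature. Let $F$ be a one-dimensional commutative formal group of finite height over $\bo$, and let $\zeta\ne0$ be a torsion point of $F$. A \emph{Dwork series for $\zeta$} is an over-convergent series
$$\theta(X)=\exp_F(f(X)),\qquad f\in X\C_p[X],$$
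such that $\theta(1)=\zeta$. Its \emph{degree} is the degree of the polynomial $f$. By \cite[Proposition~1]{PT}, an over-convergent $\EE$ is a Dwork series of degree $q^n$ for a primitive $n$th division point of $F_P$, with coefficients in the $n$th division field $K_{\pi,n}$. Our second result gives the best series over this field.

\begin{ithm}\label{T2}
Take $Q=P$, so that $\omega_n$ is an arbitrary primitive $n$th division point of $F_P$. Every Dwork series $\theta$ for $\omega_n$ of degree less than $q^{n+1}$ with coefficients in $K_{\pi,n}$ satisfies
$$\rho(\theta)\le\frac{q-2+q^{-n}}{q^n(q-1)}\enspace.$$
Equality holds for the Dwork series $\exp_{F_P}(f_n(\varepsilon X))$, where $\varepsilon$ is a suitable unit of $K_{\pi,n}$ and
$$f_n(X)=\omega_nX+\sum_{i=1}^n\omega_{n+1-i}\ \omega_n^{(q-2)q^{i-1}}\left(2\omega_n^{q^{i-1}}-\omega_{n+1-i}\right)\frac{X^{q^i}}{\pi^i}\enspace.$$
\end{ithm}

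In particular, Dwork's own series is optimal over $\Q_p(\gamma)$ in its degree. As soon as $n\ge2$ and $q\ge3$, none of the series $\EE$ is optimal: their exponent is $O(q^{-n-n/(q-1)})$, whereas that of Theorem~\ref{T2} is of order $q^{-n}$.

The last result has no restriction on the formal group, on the degree or on the coefficients. For $d\ge1$, let $\tau_d$ be the largest number such that the disc $v(x)\ge\tau_d$ contains more than $d$ torsion points of $F$, the point $0$ included.

\begin{ithm}\label{T3}
Let $F$ be any one-dimensional commutative formal group of finite height over $\bo$, and let $d\ge1$.
\begin{enumerate}
\item There is $\ell\in X\C_p[X]$ of degree at most $d$ such that $\exp_F(\ell(X))$ is an analytic isomorphism from $\m$ onto the disc $v(x)>\tau_d$.
\item A torsion point $\zeta\neq0$ has a Dwork series of degree at most $d$ if and only if $v(\zeta)>\tau_d$. In that case the maximum of $\rho$ over all such series exists and equals $v(\zeta)-\tau_d$.
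\end{enumerate}
\end{ithm}

For a primitive $n$th division point of $F_P$, the least possible degree is therefore $q^n$, and the best exponent in that degree is $q^{-n}$. Part~1 extends Robba's exponentials to all formal groups of finite height. Robba's construction for the multiplicative group needed a spherically complete field, which Matsuda avoided by an explicit formula (see the introduction of \cite{Pulita}). Our construction works over $\C_p$ without such a formula.

\bigskip\noindent
{\bf Organisation of the paper.} Section~\ref{S1} collects what we need on formal groups and ramified Witt vectors. In Section~\ref{S2} we prove Theorem~\ref{T1} by reducing it to a computation in characteristic $p$. In Section~\ref{S3} we apply these methods to the extremal problems, and prove Proposition~\ref{P1} and Theorems~\ref{T2} and~\ref{T3}.

\section{Background}\label{S1}

\subsection{Formal groups}

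We use the following consequences of Weierstrass preparation (\cite{Robert}, Chap.~6). Let $\theta=\sum_{i\ge1}c_iX^i\ne0$ converge on $\bo$. Put $w=\min v(c_i)$, and let $\delta$ be the largest index with $v(c_\delta)=w$; we call $\delta$ the \emph{Weierstrass degree} of $\theta$. Then $\theta$ maps $\bo$ onto the disc $v(y)\ge w$, and takes each value $\delta$ times, counted with multiplicity. If $\delta=1$ and $\theta$ is defined over a complete subfield $L$, the preimage of a point of $L$ lies in $L$. The number of zeros of $\theta$ in $\m$ is the smallest index $i$ with $v(c_i)=w$. If $w=0$, every root of the reduction of $\theta$ lifts to a zero of $\theta$ in $\bo$.

Let $F$ be a one-dimensional commutative formal group of finite height over $\bo$. We write $+_F$, $-_F$ and $\sum^F$ for its operations. The series $\log_F$ converges on $\m$. Its zeros are simple and are the torsion points of $F$, of which there are infinitely many. Its inverse $\exp_F$ has a non-zero radius of convergence (see \cite{Frohlich}, Chap.~IV). Each $\tau_d$ is thus the valuation of a non-zero torsion point, and is a positive rational number.

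Recall that $P\in\bo_K[[X]]$ is a Lubin-Tate series for $\pi$ if $P\equiv\pi X\bmod X^2$ and $P\equiv X^q\bmod\pi$. The group $F_P$ has $q^m$ points killed by $\pi^m$, and the primitive ones have valuation $t_m$ \cite{LT}. Hence, for $F=F_P$,
\begin{equation}\label{tau}
\tau_d=t_{m+1}\qquad\text{if }q^m\le d<q^{m+1}\enspace.
\end{equation}
Similarly $v(\omega_m)=t_m$. The field $L_m=K(\omega_m)$ is totally ramified over $K$, with uniformising parameter $\omega_m$ and valuation ring $\bo_K[\omega_m]$.

\subsection{Witt vectors}

We refer to \cite[\S1.2]{PT} and \cite[\S1.2]{FF}. For an $\bo_K$-algebra $A$, let $W(A)$ be the $\bo_K$-algebra of ramified Witt vectors $x=(x_0,x_1,\ldots)$ relative to $\pi$. Let $W_m(A)$ be its quotient of length $m$. The ghost components
$$x^{(i)}=\sum_{j=0}^i\pi^jx_j^{q^{i-j}}$$
are homomorphisms of $\bo_K$-algebras. The Teichm\"uller lift satisfies $[a]x=(a^{q^j}x_j)_j$. The shift $Vx=(0,x_0,x_1,\ldots)$ satisfies $(Vx)^{(i)}=\pi x^{(i-1)}$, with the convention $x^{(-1)}=0$. If $R$ is a perfect $k$-algebra, then
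\begin{equation}\label{perfect}
x=\sum_j\pi^j\,[x_j^{1/q^j}]\quad\text{for }x\in W(R),\qquad W_m(R)=W(R)/\pi^m\enspace.
\end{equation}
In particular $V1=\pi$ in $W(R)$. Also $W(k)=\bo_K$.

The following constructions are due to Pulita for $K=\Q_p$, and to Pickett and Thomas in general. By \cite[Lemma~2.1]{PT} there is a homomorphism of $\bo_K$-algebras
$$S:\bo_K[[T]]\to W(\bo_K[[T]]),\qquad S(h)^{(i)}=h(Q^{\circ i}(T)),$$
where $Q^{\circ i}$ is the $i$th iterate of $Q$. Put $U=S(T)$. Reading its ghost components modulo $T$, and then modulo $T^2$, we find
\begin{equation}\label{U}
U_j\equiv(\pi'/\pi)^j\,T\bmod T^2\enspace.
\end{equation}
The specialisation $\varpi_m=U(\omega_m)$ has ghost components $\omega_m,\ldots,\omega_1,0,0,\ldots$. By (\ref{U}), all its components are divisible by $\omega_m$.

By Hazewinkel's functional equation lemma, the series $E(X)=\exp_{F_P}(\sum_{i\ge0}X^{q^i}/\pi^i)$ lies in $X+X^2\bo_K[[X]]$ (see \cite[\S2.2]{PT}). For $x\in W(\C_p)$, put
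$$E(x,X)=\sum_{j\ge0}^{F_P}E(x_jX^{q^j})=\exp_{F_P}\left(\sum_{i\ge0}x^{(i)}\frac{X^{q^i}}{\pi^i}\right),\qquad E_m(X)=E(\varpi_m,X)\enspace.$$
It follows that
\begin{equation}\label{Em}
E_m(X)\in\omega_mX\,(1+X\bo[[X]])\enspace.
\end{equation}
The product $\lambda\varpi_m$ depends only on the image of $\lambda$ in $W_m(\C_p)$. Comparing logarithms gives
\begin{equation}\label{dec}
E(\lambda\varpi_m,X)=\sum_{0\le j<m}^{F_P}E_{m-j}(\lambda_jX^{q^j})\enspace,
\end{equation}
as in \cite[Lemma~2.9]{PT}.

\section{The radius of the power series $\EE(X)$}\label{S2}

\subsection{Formal group exponentials of polynomials}

Our upper bounds start from a count of torsion points.

\begin{lemma}\label{count}
Let $F$ have finite height over $\bo$. Let $f\in X\C_p[X]$ be non-zero of degree at most $d$, and write $\theta=\exp_F(f)=\sum c_iX^i$.
\begin{enumerate}
\item If $r\in\Q$ and $\theta$ converges on the disc $v(x)\ge-r$, then $v(c_i)>ir+\tau_d$ for all $i$.
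\item The number $\rho(\theta)$ is finite, and $v(c_i)\ge i\rho(\theta)+\tau_d$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $w(r')=\min_i(v(c_i)-ir')$ is continuous for $r'\le r$, and tends to $+\infty$ as $r'\to-\infty$. Suppose $w(r)\le\tau_d$. Then $w(r')=\tau_d$ for some $r'\le r$, and $r'$ is rational. So $\theta$ maps the disc $v(x)\ge-r'$ onto the disc $v(y)\ge\tau_d$, which contains more than $d$ torsion points. Since $\tau_d>0$, we have $f(x)=\log_F(\theta(x))$ on the first disc. Thus $f$ has more than $d$ roots, which is absurd. This proves the first statement.

We have $\rho(\theta)>-\infty$ because $\exp_F$ converges near $0$. As $\theta\ne0$, the second statement follows by letting $r$ increase to $\rho(\theta)$.
\end{proof}

For such a series, $\rho(\theta)\ge r$ is therefore equivalent to $v(c_i)\ge ir$ for all $i$. The latter condition is stable under $+_F$. Hence, if $\theta_1$ and $\theta_2$ are exponentials of polynomials,
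\begin{equation}\label{sum}
\rho(\theta_1+_F\theta_2)\ge\min(\rho(\theta_1),\rho(\theta_2))\enspace.
\end{equation}

The next proposition is a form of the criterion of Pulita, Christol and Richard \cite{Pulita,Christol,Richard}; for Lubin-Tate groups, see Matsuda~\cite{Matsuda19}. Lemma~\ref{count} gives a short proof.

\begin{proposition}\label{radius}
Let $\lambda\in W_m(\C_p)$ be non-zero, and put $r=\min_{j<m}q^{-j}v(\lambda_j)$. Then $E(\lambda\varpi_m,X)$ converges precisely on the disc $v(x)>-r$.
\end{proposition}

\begin{proof}
Replacing $X$ by $aX$ replaces $\lambda$ by $[a]\lambda$, so we may assume $r=0$. By (\ref{Em}), all the terms of (\ref{dec}) then lie in $\omega_mX\bo[[X]]$, and their sum converges on $\m$.

Suppose that it converges on $\bo$. Let $j$ be the first index for which $\lambda_j$ is a unit. The terms of index less than $j$ converge on $\bo$. Moreover, the elements of $\omega_mX\bo[[X]]$ that converge on $\bo$ form a group under $+_{F_P}$. Subtracting these terms and writing $X$ for $X^{q^j}$, we see that
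$$\sum_{j\le i<m}^{F_P}E_{m-i}(\lambda_iX^{q^{i-j}})$$
converges on $\bo$. Its logarithm has degree at most $d=q^{m-j-1}$. Its coefficient of $X$ is $\omega_{m-j}\lambda_j$, whose valuation is $\tau_d$ by (\ref{tau}). This contradicts Lemma~\ref{count}(1).
\end{proof}

\subsection{Specific Witt vectors in characteristic $p$}

Fix $n\ge1$. Let $R=\bigcup_ik[[T^{1/q^i}]]$, with its $T$-adic valuation $\ord$. For $x\in W_{n+1}(R)$ we use the partial valuation
$$\ord_n(x)=\min_{0\le j\le n}q^{-j}\ord(x_j)$$
(compare \cite[\S1.4]{FF}). For $0\le r\in\Z[1/p]$, the inequality $\ord_n(x)\ge r$ means that $x$ is a multiple of $[T^r]$. Hence
$$\ord_n(xy)\ge\ord_n(x)+\ord_n(y),\qquad\ord_n(x\pm y)\ge\min(\ord_n(x),\ord_n(y)),$$
and the second inequality is an equality when $\ord_n(x)\ne\ord_n(y)$. For a Witt vector $\Lambda$ over $\bo_K[[T]]$, we denote by $\overline\Lambda$ its image in $W_{n+1}(R)$.

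\begin{lemma}\label{special}
Let $\Lambda\in W_{n+1}(\bo_K[[T]])$ and $\lambda=\Lambda(\omega_{n+1})$. If $\ord_n(\overline\Lambda)<q-1$, then $E(\lambda\varpi_{n+1},X)$ converges precisely on the disc $v(x)>-t_{n+1}\ord_n(\overline\Lambda)$.
\end{lemma}

\begin{proof}
For each $j$ we have $\min(1,v(\lambda_j))=\min(1,t_{n+1}\ord(\overline\Lambda_j))$. Divide by $q^j$ and take the minimum over $j\le n$. With $r$ as in Proposition~\ref{radius}, we obtain
$$\min(q^{-n},r)=\min(q^{-n},t_{n+1}\ord_n(\overline\Lambda))\enspace.$$
By hypothesis $t_{n+1}\ord_n(\overline\Lambda)<q^{-n}$, so this number equals $r$.
\end{proof}

Put $g(T)=Q(T)/T-\pi$, and let $\nu$ be the minimum of $\sum\kappa_jq^{-j}$ over all admissible tuples. Since $g\equiv T^{q-1}\bmod\pi$, the coefficient $g_{q-1}$ is a unit. So $(q-2,0,\ldots,0,1)$ is admissible, and
\begin{equation}\label{nu}
\nu\le q-2+q^{-n}<q-1\enspace.
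\end{equation}

\begin{proposition}\label{key}
We have $\ord_n(\overline{S(g)})=\nu$.
\end{proposition}

\begin{proof}
Let $u=\overline U$. By (\ref{perfect}) and (\ref{U}), we have $u=\sum_{j=0}^n\pi^j[u_j]$ with $\ord(u_j)=q^{-j}$. For $s\le q-1$, the multinomial theorem gives
$$g_su^s=\sum_{\kappa_0+\cdots+\kappa_n=s}C_\kappa\,[u_0^{\kappa_0}\cdots u_n^{\kappa_n}],\qquad C_\kappa=g_s\,\frac{s!}{\kappa_0!\cdots\kappa_n!}\,\pi^{\sum j\kappa_j}\in\bo_K\enspace.$$
If $\kappa$ is not admissible, then $\pi^{n+1}$ divides $C_\kappa$ and the term vanishes in $W_{n+1}(R)$. If $\kappa$ is admissible, then $C_\kappa\equiv\sum_{j\le n}\pi^j[z_j]\bmod\pi^{n+1}$ with $z_j\in k$ not all zero. The term then has $\ord_n$ exactly $\sum\kappa_jq^{-j}$.

Since every $\kappa_j$ is at most $q-1$, the $\kappa_j$ are the digits of this number in base $q$. Different tuples, for the same $s$ or not, therefore give different values of $\ord_n$, and no cancellation occurs. We conclude that
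$$\ord_n\Big(\sum_{s\le q-1}g_su^s\Big)=\nu\qquad\text{and}\qquad\ord_n(u^{q-1})=\ord_n(g_{q-1}u^{q-1})\ge\nu\enspace.$$
Finally, $\overline{S(g)}-\sum_{s\le q-1}g_su^s$ is a multiple of $u^q$, and $\ord_n(u^q)\ge\nu+\ord_n(u)>\nu$.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

Put $\Xi=S(Q(T)/T)=S(g)+\pi$. For every $\mu\in W(\C_p)$ we have
\begin{equation}\label{frob}
E(\mu\varpi_n,X)-_{F_P}E(\mu\varpi_n,X^q)=E(\lambda\varpi_{n+1},X),\qquad\lambda=\mu\,\Xi(\omega_{n+1})-V\mu\enspace.
\end{equation}
Indeed, for $0\le i\le n$ the $i$th ghost component of $\Xi(\omega_{n+1})$ is $\omega_{n-i}/\omega_{n+1-i}$. So both sides have logarithm $\sum_{i=0}^n(\mu^{(i)}\omega_{n-i}-\pi\mu^{(i-1)}\omega_{n+1-i})X^{q^i}/\pi^i$.

\begin{proof}[Proof of Theorem~\ref{T1}]
\textbf{Part 1.} Take $\mu=1$ in (\ref{frob}). Then $\EE(X)=E(\lambda\varpi_{n+1},X)$, where $\lambda=\Lambda(\omega_{n+1})$ and $\Lambda=\Xi-V1$. Since $V1=\pi$ in $W(R)$, we have $\overline\Lambda=\overline{S(g)}$. The result follows from Proposition~\ref{key}, inequality (\ref{nu}) and Lemma~\ref{special}.

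\textbf{Part 2.} Apply (\ref{dec}) with $m=n+1$, and note that $\lambda_0=\omega_n/\omega_{n+1}\in\m$. By (\ref{Em}), every term has coefficients in $\omega_n\bo$. Modulo $\omega_n\m$, the formal sum is thus the ordinary sum, the term $j=0$ is $\omega_nX$, and the terms $j\ge2$ vanish. So
$$\EE(X)\equiv\omega_nX+E_n(\lambda_1X^q)\bmod\omega_n\m\enspace.$$
The series $\EE$ has coefficients in $L_n$, and $L_n\cap\omega_n\m=\omega_n^2\bo_K[\omega_n]$. By (\ref{Em}) again, the congruence of the theorem holds if and only if $\lambda_1\in\m$.

The image of $\lambda$ in $W_{n+1}(k)=\bo_K/\pi^{n+1}$ is obtained by putting $T=0$ in $\overline{S(g)}$, so it is $g_0=\pi'-\pi$. Therefore $\lambda_1\in\m$ if and only if $\pi^2$ divides $\pi'-\pi$.
\end{proof}

\section{Applications to optimal Dwork series}\label{S3}

\subsection{Extremal Lubin-Tate series}

\begin{proof}[Proof of Proposition~\ref{P1}]
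By hypothesis, the zero tuple is not admissible.

A tuple with $s=q-1$ is the same as an unordered list of indices $j_1,\ldots,j_{q-1}$, in which $j$ occurs $\kappa_j$ times. Admissibility requires $\sum j_l\le n$. The function $j\mapsto q^{-j}$ is decreasing and convex. Under this constraint, $\sum q^{-j_l}$ is therefore least when $b$ indices equal $a+1$ and the others equal $a$. That tuple is admissible, because $g_{q-1}$ is a unit and $\binom{q-1}b\equiv(-1)^b\bmod p$. Hence
$$\nu\le q^{-a}\left(q-1-b+\frac bq\right)=\frac{(q-1)(q-b)}{q^{a+1}}\enspace.$$
Equality holds if no tuple with $1\le s\le q-2$ is admissible. This is so when $Q=\pi'X+X^q$, and for every $Q$ when $q=2$.

Now let $q\ge3$, so that $v(g_1)\ge1$. A non-zero tuple with $\sum\kappa_jq^{-j}\le q^{1-n}$ is either $(0,\ldots,0,\kappa_n)$ or $(0,\ldots,0,1,0)$. The first is not admissible, as this would force $\kappa_n=1$ and $v(g_1)=0$. The second is admissible exactly when $v(g_1)=1$. So $\nu\ge q^{1-n}$, with equality exactly in that case. Theorem~\ref{T1} now gives all the assertions.
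\end{proof}

\subsection{Dwork series over the division field}

In this subsection $Q=P$ and $F=F_P$, so that $L_n=K_{\pi,n}$. We put $\rho_n=(q-2+q^{-n})\,t_{n+1}$.

\begin{lemma}\label{scale}
Let $f\in XL_n[X]$. Suppose that $\theta=\exp_F(f)=\sum c_iX^i$ is over-convergent, and that $v(c_i)\le t_n$ for some $i$. Then $\min v(c_i)=t_n$, and the Weierstrass degree $\delta$ of $\theta$ satisfies $\delta q^n\le\deg f$. If $\deg f\le q^n$, there is a unit $\varepsilon$ of $L_n$ such that $\theta(\varepsilon X)$ is a Dwork series for $\omega_n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{count}, the $c_i$ have positive valuation. They lie in $L_n$, so $\min v(c_i)=t_n$. Thus $\theta$ takes each of the $q^n$ torsion points of the disc $v(y)\ge t_n$ exactly $\delta$ times on $\bo$. So $f=\log_F(\theta)$ has at least $\delta q^n$ roots, counted with multiplicity.

If $\deg f\le q^n$, then $\delta=1$, and the solution $\varepsilon\in\bo$ of $\theta(\varepsilon)=\omega_n$ lies in $L_n$. It is a unit, since $v(\theta(x))>t_n$ for $x\in\m$.
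\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
\textbf{Step 1: reduction to a $q$-typical polynomial.} Let $\theta=\exp_F(f)=\sum c_iX^i$ be a Dwork series for $\omega_n$ over $L_n$, with $\deg f<q^{n+1}$. Since $\sum c_i=\omega_n$, Lemma~\ref{scale} applies. It gives $v(c_\delta)=t_n$ and $\delta<q$.

We can write $\theta=\sum^F_{i\ge1}E(x_iX^i)$, the $x_i\in L_n$ being determined one after another. The difference $c_i-x_i$ is a polynomial over $\bo_K$ in $x_1,\ldots,x_{i-1}$, homogeneous of weight $i$ when $x_j$ has weight $j$. By Lemma~\ref{count} and induction, $v(x_i)\ge i\rho(\theta)>0$. It follows that $x_i\equiv c_i\bmod\omega_n^2$, and so $v(x_\delta)=t_n$.

Put $\theta_1=\sum^F_{j\ge0}E(x_{\delta q^j}X^{q^j})$. Then $\rho(\theta_1)\ge\delta\rho(\theta)\ge\rho(\theta)$. As $q$ does not divide $\delta$, the series $\log_F(\theta_1(X^\delta))$ is the sum of the monomials of $f$ whose degree is of the form $\delta q^j$. Hence $\log_F(\theta_1)$ is a linear combination of $X,X^q,\ldots,X^{q^n}$ with first coefficient $x_\delta$. We replace $\theta$ by $\theta_1(\varepsilon X)$, with $\varepsilon$ given by Lemma~\ref{scale}. To prove the upper bound, we may thus assume that
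$$f=\sum_{i=0}^nb_iX^{q^i},\qquad v(b_0)=t_n,\qquad f(1)=\log_F(\omega_n)=0\enspace.$$

\textbf{Step 2: the upper bound.} The series $\Theta=\sum^F_{j\ge0}\theta(X^{q^j})$ has integral coefficients. Since $f(1)=0$, its logarithm is $\sum_{i<n}(b_0+\cdots+b_i)X^{q^i}$. So $\Theta=E(\mu\varpi_n,X)$ for some $\mu\in W_n(L_n)$. By Proposition~\ref{radius} the $\mu_j$ are integral, and $\mu_0=b_0/\omega_n$ is a unit.

Put $\mu_n=0$. Write $\mu_j=h_j(\omega_n)$ with $h_j\in\bo_K[T]$, and let $M=(h_j(P(T)))_{j\le n}$, so that $M(\omega_{n+1})=\mu$. We have $\theta(X)=\Theta(X)-_F\Theta(X^q)$. By (\ref{frob}),
$$\theta=E(\Lambda(\omega_{n+1})\,\varpi_{n+1},X),\qquad\Lambda=M\,\Xi-VM\in W_{n+1}(\bo_K[[T]])\enspace.$$

We bound $\ord_n(\overline\Lambda)$ with the ramified form of Serre's differential on Witt vectors~\cite{Serre}. For $x\in W_{n+1}(\bo_K[[T]])$, let $Dx\in k[[T]]$ be the reduction modulo $\pi$ of
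$$\frac1{\pi^n}\frac{d\,x^{(n)}}{dT}=\sum_{j=0}^n\Big(\frac q\pi\Big)^{n-j}x_j^{q^{n-j}-1}\,\frac{dx_j}{dT}\enspace.$$
The left-hand side shows that $D$ is additive and that $D(xy)=\bar x_0^{\,q^n}Dy+\bar y_0^{\,q^n}Dx$. The right-hand side shows that
\begin{equation}\label{D}
1+\ord(Dx)\ge q^n\ord_n(\bar x)\enspace.
\end{equation}
Modulo $\pi$, the components of $M$ and of $VM$ lie in $k[[T^q]]$, so $DM=D(VM)=0$. The series $DU$ is a unit, since $P^{\circ n}(T)\equiv\pi^nT\bmod T^2$. Also $\Xi^{(n)}=\pi+g(P^{\circ n}(T))$ with $g\equiv T^{q-1}\bmod\pi$. The chain rule gives
$$D\Lambda=\overline M_0^{\,q^n}\,D\Xi=-\overline M_0^{\,q^n}\,T^{(q-2)q^n}\,DU\enspace.$$
As $\overline M_0$ is a unit, this has order $(q-2)q^n$. By (\ref{D}), $\ord_n(\overline\Lambda)\le q-2+q^{-n}<q-1$. Lemma~\ref{special} now yields $\rho(\theta)\le\rho_n$.

\textbf{Step 3: the bound is reached.} By Lemma~\ref{scale} and Step~2, it suffices to show that $\rho(\exp_F(f_n))\ge\rho_n$. Write $\omega=\omega_{n+1}$, and choose $\alpha$ with $\alpha^q=\omega_n$, so that $v(\alpha)=v(\omega)=t_{n+1}$. Put
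$$\lambda=[\alpha^{q-2}]\,(2[\alpha]-\varpi_{n+1}),\qquad\beta=\alpha^{q-2}(\alpha-\omega)^2\enspace.$$
For $1\le i\le n$, the $i$th ghost component of $\lambda\varpi_{n+1}$ is the coefficient of $X^{q^i}/\pi^i$ in $f_n$. For $i=0$ it is $\alpha^{q-2}(2\alpha\omega-\omega^2)=\omega_n-\beta$. Hence
$$\exp_F(f_n(X))=E(\lambda\varpi_{n+1},X)+_FE_1(\beta X/\omega_1)\enspace.$$

The vector $2[\alpha]-\varpi_{n+1}$ vanishes in $W(\bo/\omega\bo)$. So $v(\lambda_j)\ge((q-2)q^j+1)\,t_{n+1}$ for all $j$, and the first term has $\rho\ge\rho_n$ by Proposition~\ref{radius}.

For the second term, let $y=\alpha/\omega\in\bo$. Since $\alpha^q=P(\omega)\equiv\omega^q\bmod\pi\omega$, we have $v(y^q-1)\ge1-q^{-n}$. As $(y-1)^q\equiv y^q-1\bmod p$, it follows that $v(y-1)\ge(1-q^{-n})/q$. Using $2/q\ge1/(q-1)$, we get
$$v(\beta)\ge qt_{n+1}+\frac{1-q^{-n}}{q-1}=t_1+q^{-n}\enspace.$$
By (\ref{Em}), the second term has $\rho\ge q^{-n}>\rho_n$. We conclude by (\ref{sum}).
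\end{proof}

\subsection{Dwork series for arbitrary formal groups}

We need one algebraic lemma. From now on, a bar denotes reduction modulo $\m$.

\begin{lemma}\label{onto}
Let $a_0,a_1,\ldots\in\bo$, and suppose that $a_m$ is the first unit in this sequence. Let $N\ge1$, and put
$$H_j=\sum_{1\le i\le\min(j,N)}a_{j-i}\,Y_i^{p^{j-i}}\in\bo[Y_1,\ldots,Y_N]\qquad(j\ge1)\enspace.$$
Then the map $H=(H_{m+1},\ldots,H_{m+N}):\bo^N\to\bo^N$ is surjective.
\end{lemma}

\begin{proof}
Give $Y_i$ the weight $p^i$, so that $H_j$ is homogeneous of weight $p^j$. For $1\le i\le N$, the reduction $\overline H_{m+i}$ is $\bar a_mY_i^{p^m}$ plus terms in $Y_1,\ldots,Y_{i-1}$. These $N$ reductions therefore have only the trivial common zero. So the ideal they generate contains all monomials of weight greater than some $B$.

Each graded piece of $\bo[Y]$ is a finitely generated $\bo$-module. By Nakayama's lemma, the ideal $(H_{m+1},\ldots,H_{m+N})$ of $\bo[Y]$ also contains all monomials of weight greater than $B$. By induction on the weight, the monomials of weight at most $B$ generate $\bo[Y]$ as a module over $\bo[H_{m+1},\ldots,H_{m+N}]$.

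Thus $H$ is a finite endomorphism of affine $N$-space over $\bo$. Over $\C_p$ its image is closed and of dimension $N$, so it is surjective on $\C_p^N$. By finiteness, a preimage of a point of $\bo^N$ has coordinates integral over $\bo$, hence in $\bo$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
\textbf{Part 1.} By Cartier's theorem (\cite{Hazewinkel}, \S16.4), $F$ is strictly isomorphic over $\bo$ to a formal group whose logarithm involves only the monomials $X^{p^i}$. A strict isomorphism preserves valuations and carries one exponential to the other. We may thus assume that $\log_F$ has this form.

Choose $\xi\in\m$ with $v(\xi)=\tau_d$, and let $G(X,Y)=\xi^{-1}F(\xi X,\xi Y)$. This is a formal group over $\bo$. Put
$$A(X)=c^{-1}\log_F(\xi X)=\sum_{i\ge0}a_iX^{p^i},$$
where $c\in\C_p^\times$ is chosen so that $\min v(a_i)=0$. Then $a_i\to0$ and $A(X+_GY)=A(X)+A(Y)$. Let $a_m$ and $a_{m+s}$ be the first and the last unit among the $a_i$. Then $A$ has $p^m$ zeros in $\m$ and $p^{m+s}$ zeros in $\bo$. By the definition of $\tau_d$, we have $p^m\le d<p^{m+s}$, and in particular $s\ge1$.

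We shall find $\phi\in X\bo[[X]]$ such that $\phi'(0)$ is a unit and $A(\phi)$ is a polynomial of degree at most $p^m$. This is enough: $\phi$ is an automorphism of $\m$, and $\ell=cA(\phi)$ satisfies $\exp_F(\ell)=\xi\phi$.

\emph{A first approximation.} We adapt the infinite product $\prod_j\theta(X^{p^j})$ which Dwork attaches to a splitting function $\theta$ in \cite{Dwork}. The roots of $\overline A$ form an $\F_p$-vector space of dimension $s$. Lift a basis of it to zeros $z_1,\ldots,z_s\in\bo$ of $A$. The Moore determinant $\det(\bar z_l^{\,p^j})_{1\le l\le s,\ 0\le j<s}$ is non-zero. So there are $y_1,\ldots,y_s\in\bo$ with
\begin{equation}\label{moore}
\sum_l\bar y_l\bar z_l=1,\qquad\sum_l\bar y_l\bar z_l^{\,p^j}=0\quad(0<j<s)\enspace.
\end{equation}
Put
$$\phi_0(X)=\sum^G_{1\le l\le s}\ \sum^G_{j\ge0}z_l\,(y_lX)^{p^j}\in X\bo[[X]]\enspace.$$
By (\ref{moore}), $\phi_0'(0)$ is a unit. Since $A(z_l)=0$, we have $A(\phi_0)=\sum_{j\ge0}b_jX^{p^j}$ with
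$$b_j=\sum_ly_l^{p^j}\sum_{i\le j}a_iz_l^{p^i}=-\sum_ly_l^{p^j}\sum_{i>j}a_iz_l^{p^i}\enspace.$$
The last expression shows that $b_j\to0$. For $j>m$ it also gives
$$\bar b_j=-\sum_{j<i\le m+s}\bar a_i\Big(\sum_l\bar y_l\bar z_l^{\,p^{i-j}}\Big)^{p^j}=0$$
by (\ref{moore}), because $0<i-j<s$ in every term.

\emph{Removal of the terms with $j>m$.} The composition inverse $A^{-1}$ converges near $0$. So there is a non-zero $\eta\in\m$ such that $A^{-1}(\eta X)\in X\bo[[X]]$. We now choose, in this order:
\begin{itemize}
\item $J>m$ such that $b_j\in\eta\bo$ for all $j>J$;
\item a non-zero $\beta\in\m$ such that $b_j\in\beta^{p^j}\bo$ for $m<j\le J$, which is possible as these $b_j$ lie in $\m$;
\item $N\ge J-m$ such that $\beta^{p^{m+N}}\in\eta\bo$.
\end{itemize}
By Lemma~\ref{onto}, there is $w\in\bo^N$ with $H_j(w)=b_j\beta^{-p^j}$ for $m<j\le J$, and $H_j(w)=0$ for $J<j\le m+N$. The series $\phi_1=\sum^G_{1\le i\le N}w_i(\beta X)^{p^i}$ lies in $X^p\bo[[X]]$, and
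$$A(\phi_1)=\sum_{j\ge1}H_j(w)\,\beta^{p^j}X^{p^j}\enspace.$$
By our choices, $A(\phi_0)-A(\phi_1)=h+\eta\psi$, where $h$ is a polynomial of degree at most $p^m$ and $\psi\in X^p\bo[[X]]$. Put $\phi_2=A^{-1}(\eta\psi)\in X^p\bo[[X]]$. Then $\phi=\phi_0-_G\phi_1-_G\phi_2$ satisfies $A(\phi)=h$ and $\phi'(0)=\phi_0'(0)$, as required.

\textbf{Part 2.} Let $\theta=\sum c_iX^i$ be a Dwork series for $\zeta$ of degree at most $d$. Since $\zeta=\sum_{i\ge1}c_i$ and $\rho(\theta)>0$, Lemma~\ref{count}(2) gives
$$v(\zeta)\ge\rho(\theta)+\tau_d>\tau_d\enspace.$$
Conversely, suppose $v(\zeta)>\tau_d$. By Part~1, $\zeta=\xi\phi(x)$ for some $x\in\m$, and $v(x)=v(\zeta)-\tau_d$. The series $\theta(X)=\exp_F(\ell(xX))=\xi\phi(xX)$ satisfies $\rho(\theta)\ge v(x)>0$ and $\theta(1)=\zeta$. It is therefore a Dwork series for $\zeta$ of degree at most $d$, and it reaches the bound.
\end{proof}

\begin{remark}
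For $F=F_P$ and $q^m\le d<q^{m+1}$, the series $E_{m+1}$ already has the property of Part~1, by (\ref{tau}) and (\ref{Em}). For example, take the multiplicative group with $p=2$, and let $i^2=-1$. One finds that $\exp(2i(X^2-X))$ represents $-1$ and has the optimal radius $2^{1/2}$. Dwork's series $\exp(2(X^2-X))$ has radius $2^{1/4}$, which is optimal over $\Q_2$ in this degree.
\end{remark}

\begin{remark}
In degree $q^{n+1}$ and above, Theorem~\ref{T3} gives the optimum over $\C_p$. We have not determined the optimum over $K_{\pi,n}$ in those degrees.
\end{remark}

\end{document}
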